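\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[height=23cm,width=16cm,hmarginratio={1:1}]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bm}{{\bf m}}
\newcommand{\by}{{\bf y}}
\newcommand{\e}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Dessins d'enfants and the factorization of their norms]
{Grothendieck's Dessins d'Enfants and the Factorization of Their Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

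\begin{abstract}
We show that the generating function which counts dessins of genus zero also determines their norms.
To two vertices of a rational Belyi map we attach an algebraic number, their squared distance in the
canonical local coordinates. We prove a closed formula for the prime factorization of the product of these
numbers over an arbitrary passport. It holds at every prime, and the exponents are double residues formed from
the first derivatives of the dessin free energy. In the specialization that gives the Laguerre unitary ensemble,
only the planar one-point function is needed. As an application, we compute exactly the mean logarithm of these
numbers over all dessins with $d$ edges. It equals $3\log d+O(1)$, with the coefficient predicted by Liouville quantum gravity.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

Kazarian and Zograf~\cite{KZ} showed that the partition function counting Grothendieck's dessins d'enfants
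is a KP tau-function. Yang and Zhou~\cite{YZ} identified it with the partition function of the Laguerre unitary ensemble
(LUE) and connected it, through the Toda lattice, with several other enumerative theories.
These dualities treat a dessin as a topological object. What drew Grothendieck to dessins is that each of them is
also an algebraic object over~$\overline\QQ$. In this paper we show that, in genus zero, the counting function
computes arithmetic invariants of the objects that it counts.

The numbers that occur in Belyi maps tend to be products of high powers of small primes~\cite{Birch}.
By Beckmann's theorem~\cite{Beckmann}, a prime of bad reduction divides the order of the monodromy group.
Much less is known about the exponents. Wewers~\cite{Wewers} described the stable reduction at primes that divide this order
exactly once, and Zapponi treated trees of diameter four~\cite{Zap1} and polynomials of prime degree~\cite{Zap2}.
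Shabat~\cite[\S4]{Shabat} has asked for a quantitative theory of the bad primes, and for a combinatorial prediction of
their powers in norms. We give a formula of this kind for the distances between vertices, for all passports of
genus zero and all primes. It is an analogue for dessins of the formula of Gross and Zagier~\cite{GZ} for the norm
of a difference of singular moduli.

Let us fix the notation. A {\it dessin} will be an isomorphism class of nonconstant rational functions
$f:\mathbb P^1\to\mathbb P^1$ with no critical values other than $0,1,\infty$. All points of $f^{-1}\{0,1,\infty\}$ are called
{\it vertices}. A vertex~$v$ has {\it kind} $(i,m)$ if $f(v)=i$ and the local degree at~$v$ is~$m$. The multiset of
kinds is the {\it passport}. At a vertex of kind $(i,m)$ there is a local coordinate~$\zeta_v$, unique up to a root of unity,
such that $\zeta_v^m$ equals $f$, $f-1$ or $1/f$ for $i=0,1,\infty$ respectively. For distinct vertices put
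\begin{equation}\label{defE}
E(v,w):=\bigl(x(v)-x(w)\bigr)^2\,\frac{d\zeta_v}{dx}(v)\,\frac{d\zeta_w}{dx}(w).
\end{equation}
This is the square of the prime form in the coordinates $\zeta_v,\zeta_w$, so it does not depend on the global coordinate~$x$.
It is an algebraic number, defined up to a root of unity. The quotient
$E(v_1,v_3)E(v_2,v_4)/\bigl(E(v_1,v_4)E(v_2,v_3)\bigr)$ is the square of the cross-ratio of the four vertices.

Introduce indeterminates $Q$ and $p_{i,m}$, and write $p_v=p_{i,m}$ if $v$ has kind $(i,m)$. Let $\delta$ be the differential
with respect to the $p_{i,m}$. Products of differentials are commutative throughout. Define the {\it dessin free energy}
and the {\it norm form} by
\begin{align}
\F&:=\sum_f\frac{Q^{\deg f}}{|\Aut f|}\prod_v p_v,\label{defF}\\
\G&:=\sum_f\frac{Q^{\deg f}}{|\Aut f|}\sum_{\{v,w\}}\log|E(v,w)|\;\delta p_v\,\delta p_w\prod_{v'\ne v,w}p_{v'},\label{defG}
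\end{align}
where $\{v,w\}$ runs over the unordered pairs of distinct vertices. The series~$\F$ counts triples of permutations,
whereas the definition of~$\G$ requires the equations of all the maps~$f$. Put
\begin{equation}\label{defh}
h_i(z):=\sum_{m\ge1}\Bigl(p_{i,m}z^m+m\frac{\p\F}{\p p_{i,m}}z^{-m}\Bigr),\qquad \check h(z):=h_\infty(Q/z).
\end{equation}
These series have compositional inverses $z_i(\lambda)$ and $\check z(\lambda)$, which are power series in~$Q$
with Laurent series in~$\lambda$ as coefficients (see \S\,\ref{sec21}). For any such series $z(\lambda)$, let
$\eta(\lambda)=\delta\log z(\lambda)$, let $\omega(\lambda)$ be a primitive of $\eta(\lambda)$ with respect to~$\lambda$, and define
\begin{align}
S_m[z]&:=\frac1m\Res_\lambda\Res_\mu\Bigl(\frac{z(\lambda)}{z(\mu)}\Bigr)^m
\bigl(\eta(\lambda)-\eta(\mu)\bigr)\frac{\omega(\lambda)-\omega(\mu)}{\lambda-\mu},\label{defSm}\\
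S[z]&:=\sum_{m\ge2}S_m[z]\log m.\label{defS}
\end{align}
Here $\Res_\lambda$ is the coefficient of~$\lambda^{-1}$. The last sum is finite at each order in~$Q$.

\begin{theorem}\label{thm1}
The norm form is expressed through the dessin free energy by
\begin{equation}\label{main}
\G=S[\check z]-S[z_0]-S[z_1].
\end{equation}
\end{theorem}

Since a passport is stable under the Galois group, this identity between real numbers is a prime factorization.

\begin{cor}\label{cor1}
Let $\pi$ be a passport of genus zero and degree~$d$, let $p_\pi$ be its monomial, and let $\alpha,\beta$ be two kinds.
Denote by $c_m\in\QQ$ the coefficient of $Q^dp_\pi\,\delta p_\alpha\delta p_\beta/(p_\alpha p_\beta)$ in
$S_m[\check z]-S_m[z_0]-S_m[z_1]$. Then, up to a root of unity,
\begin{equation}\label{factor}
\prod_{f\text{ with passport }\pi}\ \ \prod_{\{v,w\}\text{ of kinds }\alpha,\beta}E(v,w)^{1/|\Aut f|}=\prod_{m\ge2}m^{c_m}.
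\end{equation}
In particular, the exponent of any prime~$\ell$ in this product is $\sum_m c_m\ord_\ell(m)$.
\end{cor}

No tameness is assumed, and the same numbers~$c_m$ serve for all primes. If $f$ reduces modulo a prime above~$\ell$ to a map
of the same degree and its vertices stay distinct, then every $E(v,w)$ is a unit there. So a nonzero exponent
proves that $\ell$ is a bad prime for the passport, without the computation of any Belyi map.

For example, take the passport $(3,2,1;\,2,2,1,1;\,6)$ with $\alpha=(0,3)$ and $\beta=(\infty,6)$. Formula~\eqref{defSm} gives
\[
(c_2,c_3,c_4,c_5,c_6)=\bigl(-\tfrac12,-\tfrac32,0,\tfrac12,\tfrac32\bigr),\qquad c_m=0\quad(m>6),
\]
so the product is $2\sqrt5$. On the other hand, the three trees with this passport are known (cf.~\cite[Chapter~2]{LZ}).
They are $f=x^3(x-c)^2(x-ac)$ with $25a^3-12a^2-24a-16=0$ and $c^{-12}=a^4(a-1)^3/432$.
Here $|E|^3=|ac^3|$. The norms of $a$ and $a-1$ are $16/25$ and $27/25$, which gives $2\sqrt5$ again.

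Under the specialization
\begin{equation}\label{LUE}
p_{0,m}=u_0,\qquad p_{1,m}=u_1,\qquad p_{\infty,m}=p_m\qquad(m\ge1),
\end{equation}
$\F$ becomes the genus zero part of the free energy studied in~\cite{KZ,YZ}. By~\cite[Corollary~1]{YZ} this is
the genus zero free energy of the LUE, so that $\check h$ is the generating series of the couplings and
the planar one-point correlators of the LUE.

\begin{cor}\label{cor2}
Under the specialization~\eqref{LUE},
\[
\G=S[\check z]-S[(\lambda+u_0)\check z]-S[(\lambda+u_1)\check z].
\]
\end{cor}

Theorem~\ref{thm1} also gives information on the conformal shape of a large dessin. Recall that the edges of a dessin are the
components of the preimage of the interval $(0,1)$.

\begin{theorem}\label{thm2}
Choose uniformly an isomorphism class of dessins of degree~$d$ with an ordered pair of edges, and let $v,w$ be
the ends of these edges lying over~$0$. With the convention $E(v,v)=1$, the expectation of $\log|E(v,w)|$ is
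$3\log d+O(1)$ as $d\to\infty$.
\end{theorem}

We deduce this from an exact formula, Proposition~\ref{prop5}. To interpret it, note that $|E(v,w)|$ is
the squared distance between $v$ and~$w$, divided by the product of the conformal radii of the discs $|\zeta_v|<1$ and $|\zeta_w|<1$.
Liouville quantum gravity with parameter $\sqrt{8/3}$ predicts that a typical radius is about $d^{-3/2}$~\cite{KPZ,DS},
which gives the coefficient~$3$. Scaling limits of uniformized random maps have recently been obtained by probabilistic
methods for tree-weighted maps~\cite{HY} and for Fortuin--Kasteleyn maps~\cite{OAI}. Theorem~\ref{thm2} concerns the scale of a single edge, and its
proof reads the exponent off from a factorization into integers.

The idea of the proof of Theorem~\ref{thm1} is to add a fourth branch point~$\tau$. The number of the resulting covers
does not depend on~$\tau$. Comparing the limits $\tau\to0,1,\infty$ gives the familiar equations of cut-and-join type for~$\F$
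(cf.~\cite{GJ,OP}). The sum of $\log|E|$ over the covers is harmonic in~$\tau$, so its constant terms
at the three punctures agree. This gives linear equations for~$\G$. We compute their inhomogeneous terms and then integrate them.
Degenerations of four-point covers are a standard tool in the arithmetic of covers (see e.g.~\cite{Couveignes}),
and the use of inverse series for maps with weights on all vertices and faces goes back to Kazakov, Staudacher and Wynter~\cite{KSW}.

The plan of the paper is the following. In \S\,\ref{sec2} we collect facts on Laurent series and on
differentials with prescribed residues. In \S\,\ref{sec3} we derive the equations for~$\G$. In \S\,\ref{sec4} we prove
Theorem~\ref{thm1} and its corollaries, and in \S\,\ref{sec5} we prove Theorem~\ref{thm2}. We close with some remarks in \S\,\ref{sec6}.

\section{Review on Laurent series and differentials with prescribed residues}\label{sec2}

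This section prepares two computations: the variation of $S$ along certain flows, and a product formula for
rational differentials with a single zero.

\subsection{Review on Laurent series}\label{sec21}
Let $\A_0$ be the ring of real polynomials in the $p_{i,m}$ with the three variables $p_{i,1}$ inverted,
and let $\A=\A_0[[Q]]$. We call $h\in\A_0((z))[[Q]]$ {\it admissible} if its coefficient of~$z^0$ vanishes and
$h\equiv cz+O(z^2)$ modulo~$Q$ with $c\in\A_0^\times$. The series in~\eqref{defh} are admissible, because
$\p\F/\p p_{i,m}$ is divisible by~$Q^m$. For admissible~$h$, the substitution $\lambda=h(z)$ is an isomorphism
$\A_0((\lambda))[[Q]]\to\A_0((z))[[Q]]$, since it is one modulo~$Q$, and it preserves residues of $1$-forms.
This defines the inverse series $z(\lambda)$.

Modulo a fixed power of~$Q$, the order of $z(\lambda)^m$ at $\lambda=0$ is $m-O(1)$. The other factors in~\eqref{defSm} have
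poles of bounded order in~$\lambda$. Hence the sum~\eqref{defS} is finite at each order in~$Q$.

Write $\Psi_m$ for the coefficient of $z^m$ in a series~$\Psi$, and put
\[
D=z\p_z,\qquad \phi=\delta h(z)=\sum_{m\ne0}\delta h_m\,z^m,\qquad \xi=\sum_{m\ne0}\frac{\delta h_m}{m}z^m .
\]
Differentiating $h(z(\lambda))=\lambda$ gives $\eta=-\phi/Dh$. Therefore
\begin{equation}\label{change}
(\Psi\,Dh)_m=\Res_\lambda z^{-m}\Psi,\qquad (\Psi\phi)_m=-\Res_\lambda z^{-m}\Psi\eta .
\end{equation}
In particular $\Res_\lambda\eta=0$, and we may take $\omega=-\xi$.

Splitting the logarithm of $z(\lambda)/\lambda$ into nonnegative and negative powers gives a unique factorization
\begin{equation}\label{AB}
z(\lambda)=\lambda A(\lambda)B(\lambda),\qquad A\in\A[[\lambda]]^\times,\quad B\in1+Q\lambda^{-1}\A_0[\lambda^{-1}][[Q]].
\end{equation}
Since $\Res_\lambda\lambda^k\p_\lambda\log z=(h^k)_0$, we have
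\begin{equation}\label{logB}
\log B=-\sum_{k\ge2}H_k\,\lambda^{-k},\qquad H_k:=\frac1k(h^k)_0 .
\end{equation}

For $n\ge2$ define a linear form and a quadratic form in the differentials by
\begin{align}
\Theta_n&:=\sum_{m\ne0}\log|m|\sum_{s+t=n}\frac1t\Bigl[(n-1)(\xi h^{s-2}Dh)_m+(\phi h^{s-1})_m\Bigr](h^t)_{-m},\label{Theta}\\
K_n&:=(n-1)\sum_{m\ne0}\log|m|\sum_{s+t=n}\Bigl[(\xi h^{s-2}Dh)_m(\phi h^{t-1})_{-m}
-(\xi\phi h^{s-2})_m(h^{t-1}Dh)_{-m}\Bigr].\label{K}
\end{align}
Here $s,t\ge1$, and the terms containing $h^{s-2}$ are omitted when $s=1$.
A {\it vector field} is a continuous derivation~$V$ of~$\A$ over $\mathbb R[[Q]]$. We write $L_V$ for the Lie derivative and
$\iota_V$ for the contraction, so that $\iota_V(\delta a\,\delta b)=V(a)\,\delta b+V(b)\,\delta a$. Then
\begin{equation}\label{Leibniz}
L_{aV}=aL_V+\delta a\cdot\iota_V\qquad(a\in\A).
\end{equation}

\begin{lemma}\label{lem1}
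Suppose that $Vh=\sigma D(h^{n-1})$ with $\sigma\in\mathbb R$. Then
\[
V\log z(\lambda)=-\sigma(n-1)\lambda^{n-2},\qquad \iota_VS[z]=\sigma\Theta_n,\qquad L_VS[z]=\sigma K_n .
\]
\end{lemma}

\begin{proof}
The first formula follows from $\eta=-\phi/Dh$. Put $\psi=\lambda^{n-1}$ and $Z=z(\lambda)/z(\mu)$. For a series $g$,
write $\Delta g=g(\lambda)-g(\mu)$ and $[g]=\Delta g/(\lambda-\mu)$.
By~\eqref{change} and the identity $(h^t)_{-m}/t=-(h^{t-1}Dh)_{-m}/m$, after replacing $m$ by $-m$ we get
\begin{align*}
\Theta_n&=-\sum_{m\ne0}\frac{\log|m|}m\Res_\lambda\Res_\mu Z^m\bigl(\omega(\lambda)[\psi']+\eta(\lambda)[\psi]\bigr),\\
K_n&=-\sum_{m\ne0}\log|m|\,\Res_\lambda\Res_\mu Z^m\,\omega(\lambda)[\psi']\,\Delta\eta .
\end{align*}
Exchange $\lambda$ and $\mu$ in the terms with $m<0$, and use $\Delta\omega\,[\psi']=\Delta\psi'\,[\omega]$. The result is
\begin{align*}
\Theta_n&=-\sum_{m\ge2}\frac{\log m}m\Res_\lambda\Res_\mu Z^m\bigl(\Delta\psi'\,[\omega]+\Delta\eta\,[\psi]\bigr),\\
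K_n&=-\sum_{m\ge2}\log m\,\Res_\lambda\Res_\mu Z^m\,\Delta\psi'\,\Delta\eta\,[\omega].
\end{align*}
Now $mS_m=\Res_\lambda\Res_\mu Z^m\Delta\eta\,[\omega]$, and the first formula of the lemma gives
\[
\iota_V\eta=-\sigma\psi',\quad \iota_V[\omega]=-\sigma[\psi],\quad L_V\eta=L_V[\omega]=0,\quad V(Z^m)=-\sigma mZ^m\Delta\psi'.
\]
The other two formulas follow.
\end{proof}

\subsection{Review on differentials with prescribed residues}\label{sec22}
Let $n\ge2$ and $\bm=(m_1,\dots,m_n)\in\CC^n$ with $\sum m_a=0$. Let $\Sol(\bm)$ be the set of tuples of distinct points
$x_1,\dots,x_n\in\CC$, modulo translations, such that
\begin{equation}\label{Sol}
\frac{dx}{\prod_a(x-x_a)}=\sum_a\frac{m_a\,dx}{x-x_a}.
\end{equation}
The letter $I$ will denote a nonempty proper subset of $\{1,\dots,n\}$. We put $m_I=\sum_{a\in I}m_a$, $s=|I|$ and $t=n-s$.
The cardinality of $\Sol(\bm)$ and its behavior along the hyperplanes $m_I=0$ were studied by
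Sugiyama~\cite{Sugiyama}, Gendron--Tahar~\cite{GT} and Chen--Prado~\cite{CP}. We need the leading terms of the
degenerating solutions, so we include a proof.

Given $r\ge2$ positive integers $s_1,\dots,s_r$ with sum~$n$, consider the {\it residue map}. It sends distinct points
$X_1,\dots,X_r$, modulo translations, to the residues of $dx/\prod_k(x-X_k)^{s_k}$. Its source and its target,
the hyperplane of vectors with sum zero, both have dimension $r-1$. We use two facts.

First, the residues never all vanish. Otherwise the form would have a rational primitive of degree at most $n-r$ with a zero of
order $n-1$ at infinity.

Second, if all $s_k=1$, the Jacobian is everywhere invertible. Indeed, let a variation $\dot x$ with $\sum\dot x_a=0$ preserve
the residues. Then~\eqref{Sol} gives $\sum m_a\dot x_a(x-x_a)^{-2}=O(x^{-n-2})$. So the rational function
$\sum m_a\dot x_a/(x-x_a)$, of degree at most~$n$, is $O(x^{-n-1})$ and must vanish. In particular $\Sol(\bm)$ is finite.

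Let $\by\in\mathbb R^n$ be a generic vector with sum zero. Then $y_I\neq0$ for all~$I$, and for each partition into blocks
$I_1,\dots,I_r$ of sizes $s_1,\dots,s_r$, the vector $(y_{I_1},\dots,y_{I_r})$ is a regular value of the residue map.

\begin{lemma}\label{lem2}
For small $\e>0$, the elements of $\Sol(\bm+\e\by)$ are in bijection with the following data.
\begin{itemize}
\item[(a)] An element of $\Sol(\bm)$. The corresponding solution tends to it as $\e\to0$.
\item[(b)] A partition into $r\ge2$ blocks $I_k$ with $m_{I_k}=0$, a preimage $X$ of $(y_{I_1},\dots,y_{I_r})$ under the residue map,
and an element $x^{(k)}\in\Sol(\bm|_{I_k})$ for each block with $s_k\ge2$. The corresponding solution satisfies
\[
x_a-x_b\sim
\begin{cases}
\e^{-1/(n-1)}(X_k-X_l),&a\in I_k,\ b\in I_l,\ k\ne l,\\
\kappa_k\,(x^{(k)}_a-x^{(k)}_b),&a,b\in I_k,
\end{cases}
\]
where $\kappa_k$ is a fixed root of $\kappa_k^{s_k-1}=\e^{(n-s_k)/(n-1)}\prod_{l\ne k}(X_k-X_l)^{-s_l}$.
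\end{itemize}
\end{lemma}

\begin{proof}
The solutions are Puiseux series in~$\e$. Fix one of them and define {\it clusters} recursively. The set $\{1,\dots,n\}$ is a cluster. If $J$ is a
cluster with $|J|\ge2$, its children are the classes of the relation $|x_a-x_b|=o(\diam J)$ on~$J$, where $\diam J$ is the diameter
of $\{x_a\}_{a\in J}$. For such~$J$ and some $a\in J$, put
\[
\Lambda_J=(\diam J)^{1-|J|}\prod_{b\notin J}|x_a-x_b|^{-1}.
\]
Rescale $x$ so that $J$ has diameter one. The form~\eqref{Sol}, divided by $\Lambda_J$, then tends to a nonzero multiple of
$dx/\prod_{J'}(x-X_{J'})^{|J'|}$, where $J'$ runs over the children. The residues of this limit do not all vanish. Hence
$\Lambda_J\asymp\max_{J'}|m_{J'}+\e y_{J'}|$, which has order $1$ or~$\e$. On the other hand, for a child with $|J'|\ge2$,
\[
\Lambda_{J'}/\Lambda_J\asymp(\diam J/\diam J')^{|J'|-1}\to\infty .
\]
Only two cases remain. If the whole set has $\Lambda\asymp1$, all its children are singletons, and we are in case~(a).
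If it has $\Lambda\asymp\e$, each child $J'$ has $m_{J'}=0$. Each child that is not a singleton then has $\Lambda_{J'}\asymp1$,
and its own children are singletons. Passing to the limit in~\eqref{Sol} at the two scales gives case~(b).

Conversely, a datum of type (a) deforms uniquely because the Jacobian is invertible. For a datum of type~(b), substitute
$x_a=\e^{-1/(n-1)}\tilde X_k+\kappa_k\tilde x_a$ for $a\in I_k$, with $\sum_{a\in I_k}\tilde x_a=0$ (the second term is absent for a singleton).
The equations are equivalent to the following ones. For $k<r$, the sum of the residues over~$I_k$, divided by~$\e$, equals $y_{I_k}$.
For all but one $a$ in each block, the residue at $x_a$ equals $m_a+\e y_a$. Write the sums of residues as contour integrals. Then these equations are
holomorphic in $\tilde X$, $\tilde x$ and a fractional power of~$\e$, including at $\e=0$. There the Jacobian is block triangular,
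and its diagonal blocks are Jacobians of residue maps at regular points. The implicit function theorem completes the proof.
\end{proof}

The next formula gives a quantitative form of Zapponi's result~\cite[Proposition~7.3]{Zap1} that the bad primes of a tree of diameter four
divide partial sums of its valencies.

\begin{prop}\label{prop1}
If no $m_I$ vanishes, then $|\Sol(\bm)|=(n-1)!$, and for $a\ne b$,
\begin{equation}\label{product}
\sum_{x\in\Sol(\bm)}\log|x_a-x_b|=\sum_{I\ni a,b}(s-2)!\,t!\log|m_I|-\sum_{I\ni a,\ I\not\ni b}(s-1)!\,(t-1)!\log|m_I| .
\end{equation}
\end{prop}

\begin{proof}
We use induction on~$n$. For $n=2$ we have $x_1-x_2=1/m_1$. Let $n\ge3$. For generic~$\bm$, the product
$N(\bm)=\prod_x(x_a-x_b)$ is a rational function of~$\bm$. At a point where no $m_I$ vanishes, only case~(a) of Lemma~\ref{lem2} occurs.
So the number of solutions there is the generic one, and along generic lines $N$ tends to the product over these solutions, which is finite and nonzero.
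It follows that $N$ is a constant~$C$ times a product of powers of the~$m_I$.

Take a generic point of the hyperplane $m_I=0$. The only partition in case~(b) consists of $I$ and its complement. The residue at $X_1$ is
$\pm\binom{n-2}{s-1}(X_1-X_2)^{1-n}$, so there are $n-1$ choices of~$X$. By induction there are $(n-1)(s-1)!(t-1)!$ solutions of type~(b).
For each of them, $|x_a-x_b|$ has order $\e^{-1/(n-1)}$ if $I$ separates $a$ from~$b$, and order $\e^{t/((n-1)(s-1))}$ if $a,b\in I$.
This gives the exponents in~\eqref{product}.

Finally let $I$ be the complement of one index $c\ne a,b$. Since $m_c=0$, there are no solutions of type~(a). So the generic number of solutions
is $(n-1)!$. Moreover $|\kappa|^{n-2}=|\e y_c|^{1/(n-1)}$ for the block~$I$, and hence
\[
|N(\bm+\e\by)|\sim|\e y_c|^{(n-3)!}\,|N(\bm|_I)|^{n-1}.
\]
By induction the last factor is a product of powers of absolute values of partial sums, with coefficient one. Two partial sums are proportional only
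if they agree up to sign. Therefore $|C|=1$.
\end{proof}

For real $\bm$ and $x\in\Sol(\bm)$ put
\begin{equation}\label{rhoGamma}
\rho_a:=\sum_{b\ne a}\frac{m_b}{m_a}\log|x_a-x_b|,\qquad \Gamma_{ab}:=2\log|x_a-x_b|+\rho_a+\rho_b .
\end{equation}
If no $m_I$ vanishes, then~\eqref{product} and $\sum_{b\notin I}m_b=-m_I$ give
\begin{align}
\sum_x\rho_a&=\sum_{I\ni a}\Bigl[(n-1)(s-2)!(t-1)!\,\frac{m_I-m_a}{m_a}+(s-1)!(t-1)!\Bigr]\log|m_I|,\label{sumrho}\\
\sum_x\Gamma_{ab}&=(n-1)\sum_I(s-2)!(t-1)!\;w_I\log|m_I| .\label{sumGamma}
\end{align}
Here the terms containing $(s-2)!$ are omitted when $s=1$, and
\[
w_I=\begin{cases}
m_I/m_a+m_I/m_b,&a,b\in I,\\
(m_I-m_c)/m_c,&I\cap\{a,b\}=\{c\},\\
0,&a,b\notin I.
\end{cases}
\]

\section{Cut-and-join equations for the norm form}\label{sec3}

In this section we derive linear equations for~$\G$. Let $h$ be one of the three series $h_0,h_1,h_\infty$, and let $i$ be its index.
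As in \S\,\ref{sec21}, $h_m$ stands for the coefficient of $z^m$ in~$h$. For $n\ge2$ define
\begin{align}
R_n&:=\frac1{n!}\sum_{\bm,x}\ \prod_ch_{m_c},\label{Rn}\\
\theta_n&:=\frac1{n!}\sum_{\bm,x}\ \sum_a\rho_a\,\delta h_{m_a}\prod_{c\ne a}h_{m_c},\label{thetan}\\
k_n&:=\frac1{n!}\sum_{\bm,x}\ \sum_{a<b}\Gamma_{ab}\,\delta h_{m_a}\delta h_{m_b}\prod_{c\ne a,b}h_{m_c}.\label{kn}
\end{align}
The sums run over vectors $\bm$ of $n$ nonzero integers with sum zero, and over $x\in\Sol(\bm)$.
Only the finitely many $\bm$ with $\sum|m_a|\le2d$ contribute to the coefficient of~$Q^d$.
Regarding $R_n$ as a function of independent variables~$h_m$, we also define the vector field
\[
U_n:=\sum_{m\ge1}m\frac{\p R_n}{\p h_{-m}}\frac{\p}{\p p_{i,m}} .
\]

\begin{prop}\label{prop2}
The three expressions $R_n$, $\ \theta_n+\iota_{U_n}\G$ and $k_n+L_{U_n}\G$ do not depend on $i\in\{0,1,\infty\}$.
\end{prop}

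\begin{proof}
For $\tau\in\CC\setminus\{0,1\}$, let $\mathcal H_\tau$ be the set of rational functions $f(x)$, modulo translations of~$x$, such that
$f(\infty)=\tau$, $f'(x)\sim x^{-n}$ as $x\to\infty$, and every critical point in~$\CC$ lies over $0$, $1$ or~$\infty$.
Define the vertices, $\zeta_v$, $p_v$ and $E(v,w)$ as for dessins. Using $1/x$ as the local coordinate at the point $x=\infty$, we also have
$|E(\infty,v)|=|(d\zeta_v/dx)(v)|$. Consider the three series obtained by summing over $f\in\mathcal H_\tau$, with weight $Q^{\deg f}$, the quantities
\begin{equation}\label{three}
\prod_vp_v,\qquad \sum_v\log|E(\infty,v)|\,\delta p_v\prod_{v'\ne v}p_{v'},\qquad
\sum_{\{v,w\}}\log|E(v,w)|\,\delta p_v\delta p_w\prod_{v'\ne v,w}p_{v'} .
\end{equation}

{\it Step 1: reciprocity.} By the Riemann existence theorem, the elements of $\mathcal H_\tau$ of a given degree form a finite unramified
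covering of $\CC\setminus\{0,1\}$, on which $f$ varies holomorphically. So each coefficient $\Phi(\tau)$ of the three series is harmonic.
Suppose that
\begin{equation}\label{cusp}
\Phi=c_i\log|\tau_i|+C_i+o(1)\quad(\tau\to i),\qquad \tau_0=\tau,\quad\tau_1=\tau-1,\quad\tau_\infty=1/\tau .
\end{equation}
Then $\Phi-c_0\log|\tau|-c_1\log|\tau-1|$ is harmonic on~$\CC$ with at most logarithmic growth. It is therefore constant, and $C_0=C_1=C_\infty$.

It remains to prove~\eqref{cusp} and to identify the constant terms at~$i$ with the three expressions in the statement.
Replacing $f$ by $1-f$ or $1/f$, and rescaling~$x$, permutes the three values of~$i$. It preserves $|E(v,w)|$ and changes $\log|E(\infty,v)|$ only by a
multiple of $\log|\tau|$ in the second case. So it suffices to treat $i=0$.

{\it Step 2: the covers for small $\tau$.} Let $C$ be the component of $\{|f|<|\tau|^{1/2}\}$ that contains $x=\infty$.
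Its complement in the sphere is a union of discs. Near each boundary circle we have $f=\zeta^m$ for a coordinate~$\zeta$.
Cut along these circles and cap both sides with discs in the $\zeta$-sphere. Each complementary disc becomes a dessin with a marked vertex over~$0$,
which we call its {\it node}. The domain $C$ becomes a {\it central sphere}, with the rational function $g=f/\tau$.

The form $dg/g$ has order $n-2$ at the marked point and no other zero. So it has $n$ poles, and in a suitable coordinate
\[
g=\prod_a(\tilde x-x_a)^{m_a},\qquad (x_a)\in\Sol(\bm).
\]
After fixing $\tau^{1/(n-1)}$, we determine $\tilde x$ up to translation by requiring $1/x\sim\tau^{1/(n-1)}/\tilde x$ at infinity.
Use $g^{1/m_a}$ as the local coordinate at~$x_a$. The source of $f$ is recovered by gluing each pole $x_a$, of order $m=-m_a$,
to the node of its dessin by the rule
\begin{equation}\label{plumb}
\zeta\cdot g^{1/m_a}=\tau^{1/m}.
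\end{equation}
Fix the branches of $\tau^{1/m}$ and $g^{1/m_a}$. The gluing is then specified by the choice of $\zeta$ at the node.
Conversely, every collection of such data gives an element of~$\mathcal H_\tau$ with an ordering of the $n$ zeros and poles of~$g$.

Dessins with a node of degree~$m$ and a choice of~$\zeta$ are counted by $m\,\p\F/\p p_{0,m}=h_{-m}$. A zero of $g$ of order~$m$
is a vertex of~$f$ and contributes $p_{0,m}=h_m$. So the first series in~\eqref{three} equals~$R_n$.

{\it Step 3: the behavior of $E$.} Let $v,w$ be two marked points on the pieces, with fixed local coordinates. The path from $v$ to~$w$ runs through a chain of pieces.
Let $v_j$ and $w_j$ be the points where it enters and leaves the $j$-th piece. We claim that
\begin{equation}\label{chain}
\log|E(v,w)|=\sum_j\log|E(v_j,w_j)|-\sum_{\text{necks crossed}}\log|\tau^{1/m}|+o(1),
\end{equation}
where $E(v_j,w_j)$ is computed on the $j$-th piece. This is the usual degeneration of the prime form~\cite[Chapter~III]{Fay},
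and in genus zero it can be seen directly.

Choose a global coordinate $Y$ with $Y(v)=0$ and $Y(w)=\infty$. Then
$|E(v,w)|=|(\zeta_v/Y)(v)\,(Y\zeta_w)(w)|$. On the $j$-th piece, divide $Y$ by its value $\alpha_j$ at a fixed unmarked point.
These functions are univalent outside shrinking discs, and they omit $0,1,\infty$ away from finitely many points. So they form a normal family.
They wind once around $0$ on a small circle about~$v_j$, and once in the opposite sense about~$w_j$. Hence they converge to the normalized global
coordinate~$Y_j$ with a zero at $v_j$ and a pole at~$w_j$. On the neck between two consecutive pieces,
$Y\zeta_{w_j}=\tau^{1/m}Y/\zeta_{v_{j+1}}$ has no zeros and has winding number zero. So the mean of the logarithm of its modulus is the same at both ends, that is,
\[
|\alpha_j\,(Y_j\zeta_{w_j})(w_j)|\sim|\tau^{1/m}\alpha_{j+1}\,(Y_{j+1}/\zeta_{v_{j+1}})(v_{j+1})| .
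\]
Multiplying these relations proves~\eqref{chain}.

At infinity and at the zeros of~$g$, the local coordinates attached to $f$ and to~$g$ differ to first order by powers of~$\tau$.
This only adds multiples of $\log|\tau|$. Thus~\eqref{cusp} holds, and the constant term is given by the first sum in~\eqref{chain}.

{\it Step 4: the constant terms.} On the central sphere, $\log|E(\infty,x_a)|=\rho_a$ and $\log|E(x_a,x_b)|=\Gamma_{ab}$.
Say that a vertex of~$f$ lies {\it behind} $x_a$ if it equals $x_a$ or lies on the dessin attached there. Marking a vertex behind~$x_a$
replaces $h_{m_a}$ by $\delta h_{m_a}$. Write $\p_m=\p/\p p_{0,m}$ and $U_n=\sum_mU^m\p_m$. The form $\iota_{\p_m}\G$ counts
dessins with a node of degree~$m$ and one more marked vertex, weighted by $\log|E|$ of this pair.

For the second series in~\eqref{three}, the central sphere contributes $\theta_n$, and the attached dessins contribute $\sum_mU^m\iota_{\p_m}\G=\iota_{U_n}\G$.
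For the third series, the pairs lying behind two different points $x_a,x_b$ contribute $k_n$ from the central sphere and
$\sum_m\delta U^m\,\iota_{\p_m}\G$ from the attached dessins. The pairs lying behind the same point contribute $\sum_mU^mL_{\p_m}\G$.
By~\eqref{Leibniz} the total is $k_n+L_{U_n}\G$.
\end{proof}

Proposition~\ref{prop1} does not evaluate the terms of~\eqref{Rn}--\eqref{kn} in which some $m_I$ vanishes. We avoid them by adding the solutions
that have escaped to infinity. For~$R_n$ this is the genus zero form of the passage to completed cycles~\cite{OP}. Put
\begin{equation}\label{Vn}
V_n:=\sum_{m\ge1}m\frac{\p H_n}{\p h_{-m}}\frac\p{\p p_{i,m}}=\sum_{m\ge1}m\,(h^{n-1})_m\frac\p{\p p_{i,m}} .
\end{equation}

\begin{prop}\label{prop3}
The three expressions $H_n$, $\ \Theta_n+\iota_{V_n}\G$ and $K_n+L_{V_n}\G$ do not depend on $i\in\{0,1,\infty\}$.
\end{prop}

\begin{proof}
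In~\eqref{Rn}--\eqref{kn}, replace $\Sol(\bm)$ by $\Sol(\bm+\e\by)$ and compute $\rho_a,\Gamma_{ab}$ with the vector $\bm+\e\by$.
Keep the factors $h_{m_c}$ and $\delta h_{m_c}$ unchanged. Call the results $R^\e,\theta^\e,k^\e$. We evaluate them in two ways, coefficient by coefficient.
We write $\equiv$ for equality up to $o(1)$ and up to terms that may depend on~$\e$ but do not depend on~$i$.

First use Lemma~\ref{lem2}. All blocks have size at least two, because the entries of $\bm$ are nonzero.
For a solution of type~(b) and $a\in I_k$, the vanishing of all the $m_{I_l}$ gives
\[
\rho_a=\rho^{(k)}_a-\log|\kappa_k|+o(1),
\]
where the superscript refers to~$x^{(k)}$. Consequently
\[
\Gamma_{ab}=\begin{cases}\Gamma^{(k)}_{ab}+o(1),&a,b\in I_k,\\ \rho_a^{(k)}+\rho_b^{(l)}+C_{kl}+o(1),&a\in I_k,\ b\in I_l,\ k\ne l.\end{cases}
\]
The numbers $\kappa_k$ and $C_{kl}$ depend only on the partition, on $X$ and on~$\e$. For a fixed partition and a fixed~$X$, the sum over $\bm$ and
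the $x^{(k)}$ factorizes over the blocks. Hence $R^\e=\Phi(R_2,\dots,R_n)$, where
\[
\Phi=R_n+\frac1{n!}\sum_{\text{partitions with }r\ge2}\ \sum_X\ \prod_k s_k!\,R_{s_k}.
\]
The terms containing $\log|\kappa_k|$ or $C_{kl}$ are polynomials in the $R_s$ and $\delta R_s$, so by Proposition~\ref{prop2} they do not depend on~$i$.
With $\Phi_s=\p\Phi/\p R_s$, the remaining terms give
\begin{equation}\label{first}
\theta^\e\equiv\sum_s\Phi_s\theta_s,\qquad k^\e\equiv\sum_s\bigl(\Phi_sk_s+\delta\Phi_s\,\theta_s\bigr).
\end{equation}

Next use Proposition~\ref{prop1}. It gives $R^\e=H_n$. Thus $H_n=\Phi$ as functions of independent variables~$h_m$.
It follows that $H_n$ does not depend on~$i$, and that $V_n=\sum_s\Phi_sU_s$.

Now insert~\eqref{sumrho} and~\eqref{sumGamma} in $\theta^\e$ and~$k^\e$. If $m_I=0$, the coefficient of $\log|\e y_I|$ is, up to $O(\e)$,
independent of~$\bm$, and $w_I=O(\e)$ when $a,b\in I$. So these subsets contribute multiples of $H_t\,\delta H_s$ and of $\delta H_s\,\delta H_t$, up to $o(1)$.
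These do not depend on~$i$. In the terms with $m=m_I\ne0$ we may put $\e=0$. For a given $s$ there are
\[
\frac{n!}{(s-1)!\,t!},\qquad\frac{n!}{(s-1)!\,(t-1)!},\qquad\frac{n!}{(s-2)!\,t!}
\]
ways to choose, respectively, $I$ with $a\in I$; $I$ with $a\in I$ and $b\notin I$; and $I$ with an ordered pair $a\neq b$ in~$I$.
A factor $1/m_a$ turns $\phi$ into~$\xi$, and a factor $m_I-m_a$ turns $h^{s-1}$ into $D(h^{s-1})$.
Using also $m(h^t)_{-m}/t=-(h^{t-1}Dh)_{-m}$, we obtain exactly~\eqref{Theta} and~\eqref{K}. So $\theta^\e\equiv\Theta_n$ and $k^\e\equiv K_n$.

Combining this with~\eqref{first} and~\eqref{Leibniz}, we find
\begin{align*}
\Theta_n+\iota_{V_n}\G&\equiv\sum_s\Phi_s\,(\theta_s+\iota_{U_s}\G),\\
K_n+L_{V_n}\G&\equiv\sum_s\Phi_s\,(k_s+L_{U_s}\G)+\sum_s\delta\Phi_s\,(\theta_s+\iota_{U_s}\G).
\end{align*}
By Proposition~\ref{prop2} the right-hand sides do not depend on~$i$. So the difference of a left-hand side for two values of~$i$ is $o(1)$.
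It does not involve~$\e$, and therefore vanishes.
\end{proof}

\section{Proofs of Theorem~\ref{thm1} and Corollaries~\ref{cor1} and~\ref{cor2}}\label{sec4}

We now integrate the equations of Proposition~\ref{prop3}. In this section $h_0,h_1,h_\infty$ again denote the three series~\eqref{defh},
and $V_n^{(i)}$ is the vector field~\eqref{Vn} for the index~$i$.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $i\ne j$ and $n\ge2$. Put $V=V_n^{(i)}-V_n^{(j)}$, and let $\sigma_l$ be $1$ for $l=i$, $-1$ for $l=j$, and $0$ for the third index.
By the chain rule,
\[
\frac{\p H_n(h_i)}{\p p_{l,m}}=V_n^{(i)}\Bigl(\frac{\p\F}{\p p_{l,m}}\Bigr)+
\begin{cases}(h_i^{n-1})_{-m},&l=i,\\0,&l\ne i.\end{cases}
\]
Subtract the same formula for~$j$ and use $H_n(h_i)=H_n(h_j)$. This computes the action of $V$ on the negative part of~$h_l$,
and~\eqref{Vn} gives its action on the positive part. Together they say that
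\begin{equation}\label{flow}
Vh_l=\sigma_lD(h_l^{n-1}).
\end{equation}
Lemma~\ref{lem1} and Proposition~\ref{prop3} now imply
\begin{equation}\label{basic}
\iota_VT=L_VT=0,\qquad T:=\G+S[z_0]+S[z_1]+S[z_\infty].
\end{equation}

Factorize $z_l=\lambda A_lB$ as in~\eqref{AB}. By~\eqref{logB} the factor $B$ is the same for the three series. By Lemma~\ref{lem1},
\begin{equation}\label{VA}
VB=0,\qquad V\log A_l=-\sigma_l(n-1)\lambda^{n-2}.
\end{equation}
Modulo~$Q$, the series $\lambda A_l$ is the inverse of $\sum_mp_{l,m}z^m$. Hence the Taylor coefficients of $A_0,A_1,A_\infty$ form a system of
coordinates on~$\A$, and so do those of $A_0A_1,A_1,A_\infty$.

Take $(i,j)=(0,1)$ and let $n$ vary. By~\eqref{VA} the fields $V$ fix $A_0A_1$ and~$A_\infty$. In the second system of coordinates they are nonzero multiples of
the partial derivatives with respect to the coefficients of $\log A_1$. So a function or a quadratic form that is annihilated by all these $L_V$ and $\iota_V$
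involves neither the coefficients of~$A_1$ nor their differentials. It is determined by its restriction to $A_1=1$.

Consider the locus where $p_{1,1}=1$ and $p_{1,m}=0$ for $m\ge2$. On it $h_1=z+O(1/z)$, so $A_1=1$, and the coefficients of $A_0,A_\infty$
restrict to coordinates. Thus it is the locus $A_1=1$. Only the dessins $f=x^d$ contribute to the restrictions of $\F$ and~$\G$.
Since $|E(0,\infty)|=1$ for these, on the locus we have
\[
\F=\sum_{d\ge1}\frac{Q^d}d\,p_{0,d}\,p_{\infty,d},\qquad \G=0,\qquad h_0=\check h .
\]
The series $\check z$ and $\lambda A_0A_1B$ are annihilated by the fields~$V$, by~\eqref{flow} and~\eqref{VA}. Both restrict to~$z_0$. Therefore
\begin{equation}\label{checkz}
\check z=\lambda A_0A_1B .
\end{equation}

The forms $S[z_\infty]$ and $S[\check z]$ are annihilated by $\iota_V$ and~$L_V$, because $Vh_\infty=0$. By~\eqref{basic} the same holds for
$\G+S[z_0]+S[z_1]-S[\check z]$. The restriction of this form to the locus is $S[\lambda B]$. But
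\begin{equation}\label{SB}
S[\lambda B]=0 .
\end{equation}
Indeed, in~\eqref{defSm} the factor $(\mu B(\mu))^{-m}$ contains only powers $\mu^{-k}$ with $k\ge m\ge2$, and the other factors contain no positive
powers of~$\mu$. This proves~\eqref{main}.
\end{proof}

The same argument gives a symmetric version of the formula, which we use in \S\,\ref{sec5}.

\begin{prop}\label{prop4}
Let $z_*=\lambda A_0A_1A_\infty B$. Its inverse series $h_*(z)$ is $Q/z$ plus positive powers of~$z$, and
\begin{equation}\label{four}
\G=S[z_*]-S[z_0]-S[z_1]-S[z_\infty].
\end{equation}
\end{prop}

\begin{proof}
By~\eqref{VA}, the series $z_*$ is annihilated by the fields $V$ for all pairs $(i,j)$. Use the coordinates $A_0A_1A_\infty,A_1,A_\infty$.
As above, $h_*$ and $T-S[z_*]$ are determined by their restrictions to $A_1=A_\infty=1$. There only $f=x$ contributes, so
$\F=Qp_{0,1}$, $\G=0$, $z_*=z_0$ and $z_1=z_\infty=\lambda B$. Both claims follow, the second by~\eqref{SB}.
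\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Every dessin is defined over~$\overline\QQ$. The Galois group permutes the dessins with passport~$\pi$, preserving $|\Aut f|$ and the kinds of vertices,
and it is compatible with~\eqref{defE} up to roots of unity. So the conjugates of the left-hand side of~\eqref{factor} differ from it by roots of unity,
and some power of it is a positive rational number. It is therefore its own absolute value times a root of unity.
Theorem~\ref{thm1} gives the absolute value.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
By~\eqref{main} and~\eqref{checkz}, it is enough to show that
\begin{equation}\label{Aspecial}
A_i=\frac1{\lambda+u}\qquad\text{if $p_{i,m}=u$ for all $m$.}
\end{equation}
Write $h_i=uy+\nu(z)$, where $y=z/(1-z)$ and $\nu$ is the negative part of~$h_i$. As $1/z=1+1/y$, the series $\nu$ has no positive powers of~$y$.
Inverting $\lambda=uy+\nu$, we see that $1/y$, and hence $1/z$, has no positive powers of~$\lambda$. The same is then true of
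\[
(\lambda+u)z-\lambda=-(1-z)\,\nu(z),
\]
which is also divisible by~$Q$. The uniqueness of~\eqref{AB} gives $(\lambda+u)A_i=1$.
\end{proof}

\section{Calculating the average over all dessins}\label{sec5}

In this section we evaluate~\eqref{four} at the point where all $p_{i,m}=1$, on the tangent vector
\begin{equation}\label{vector}
\delta p_{0,m}=m,\qquad\delta p_{1,m}=\delta p_{\infty,m}=0 .
\end{equation}
Let $W(Q)$ be the resulting value of $2\G$. Its coefficient of $Q^d$ is the sum of $\log|E(v,w)|$ over all the objects in Theorem~\ref{thm2}.
The number of these objects is the coefficient of $Q^d$ in $(Q\p_Q)^2\F$. Put
\[
s=\frac{1-\sqrt{1-8Q}}4,\qquad\gamma=\frac1{1-2s}=\frac sQ,\qquad N_m=Q\p_Q\frac{\p\F}{\p p_{0,m}} .
\]
The series $N_m$ have nonnegative coefficients. We write $[y^k]$ for the coefficient of~$y^k$.

\begin{prop}\label{prop5}
We have $(Q\p_Q)^2\F=\gamma^2s$ and
\begin{equation}\label{exact}
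W=\gamma^2s\sum_{k\ge1}b_ks^k-\sum_{m\ge2}\Bigl(2mN_m+\frac3QN_{m+1}-6\gamma N_m\Bigr)\log m,
\end{equation}
where
\begin{align}
b_k&=\sum_{m=2}^{k+1}\frac{2\log m}m\biggl[\binom{-3m}{k+1-m}\binom{3m}{k-1+m}-\binom{-3m}{k-1-m}\binom{3m}{k+1+m}\biggr],\label{bk}\\
mN_m&=\gamma s\,[y]\Bigl(\frac{(y+s)^2}{y(1+y)}\Bigr)^m .\label{Nm}
\end{align}
\end{prop}

\begin{proof}
By~\eqref{Aspecial}, $A_i=1/(\lambda+1)$ for all~$i$. Introduce a new variable $y$ by
$\lambda+1=\gamma(1+y)(1+s/y)$. We claim that $\lambda B=\gamma y(1+s/y)^3$, so that
\begin{equation}\label{param}
z_*=\frac{y}{\gamma^2(1+y)^3},\qquad z_0=z_1=z_\infty=\frac{(y+s)^2}{y(1+y)} .
\end{equation}
The proposed $B$ is $1+O(\lambda^{-2})$, because $3\gamma s=\gamma(1+s)-1$. As a series in the proposed~$z_*$, the variable $\lambda$ has polar part $Q/z_*$.
By~\eqref{logB} and Proposition~\ref{prop4} the true $B$ has the same two properties. The second property prescribes $\Res_\lambda z_*^m$ for all $m\ge1$.
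If two such series $B$ first differed at order~$Q^d$, by a Laurent polynomial with a pole of order $k\ge2$, the residues with $m=k-1$ would differ. This proves the claim.

Let $\eta_0=Q\p_Q\log B=Q\p_Q\log z_*$. Then $\eta_0\,d\lambda=-(Q\p_Qh_*)\,dz_*/z_*$ has polar part $\gamma s\,d(1/y)$ in the variable~$y$.
Since $\eta_0=O(\lambda^{-2})$, there are no other terms. So $\eta_0$ has the primitive $\gamma s/y$. Comparing its coefficient of $\lambda^{-2}$
with~\eqref{logB}, where $H_2=Q\p_Q\F$, gives $(Q\p_Q)^2\F=\gamma^2s$. The second formula in~\eqref{change}, with $Q\p_Q$ in place of~$\delta$, gives~\eqref{Nm}.

The rescaling $p_{0,m}\mapsto c^mp_{0,m}$ acts on $h_1$ and $h_\infty$ as $Q\mapsto cQ$, and on $h_0$ as $(Q,z)\mapsto(cQ,cz)$. So on the vector~\eqref{vector}
we have $\eta=\eta_0$ for $z_1,z_\infty$, and $\eta=\eta_0-1$ for $z_0,z_*$. Let $\bar y$ correspond to~$\mu$ as $y$ does to~$\lambda$. Then
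\[
\bigl(\eta(\lambda)-\eta(\mu)\bigr)d\lambda\,d\mu=\gamma^2s\,(\bar y^{-2}-y^{-2})\,dy\,d\bar y,\qquad
\frac{\omega(\lambda)-\omega(\mu)}{\lambda-\mu}=-\sum_k\Bigl(\frac s{y\bar y}\Bigr)^k,
\]
where $k\ge1$ for $z_1,z_\infty$ and $k\ge0$ for $z_0,z_*$. With the same ranges of~$k$,
\[
S_m[z]=\frac{\gamma^2s}m\sum_ks^kT_{m,k},\qquad
T_{m,k}=[y^{k+1}]z^m\cdot[y^{k-1}]z^{-m}-[y^{k-1}]z^m\cdot[y^{k+1}]z^{-m}.
\]
For $z=z_*$ and $m\ge2$, the number $T_{m,k}$ is the bracket in~\eqref{bk}, and it vanishes if $m>k+1$. This gives the first term of~\eqref{exact}.

For $z=z_i$ we have $z^{-m}=1+m/(\gamma y)+O(y^{-2})$. So $T_{m,0}=(m/\gamma)[y]z^m$, $T_{m,1}=[y^2]z^m$, and the other $T_{m,k}$ vanish.
The term $k=0$ contributes $2mN_m$ to $2S_m[z_0]$. Multiply the identity $z/y=1-z+2s/y+s^2/y^2$ by $d(z^m)$ and take residues. This gives
\[
2s^2[y^2]z^m=\frac m{m+1}[y]z^{m+1}-2s[y]z^m .
\]
So the term $k=1$ contributes $N_{m+1}/Q-2\gamma N_m$ to $2S_m[z_i]$ for each of the three values of~$i$.
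\end{proof}

Formula~\eqref{exact} gives
\[
W=(4\log2)\,Q^2+(42\log3-24\log2)\,Q^3+(468\log2-66\log3)\,Q^4+\cdots,
\]
in agreement with a direct computation from the Belyi maps of degree at most four.

\begin{lemma}\label{lem3}
As $k\to\infty$, we have $b_k=18\cdot4^kk^{-2}\bigl(1+O(1/k)\bigr)$.
\end{lemma}

\begin{proof}
Let $k\ge2$, and put
\[
P_k(x)=12x^2\bigl((12k+2)x^2+k(6k^2+k-3)\bigr)\prod_{j=1}^{k-2}(4x^2-j^2).
\]
Bring the two terms of the bracket in~\eqref{bk} to a common denominator. This shows that the bracket equals $me_m$, where
\[
e_m=\frac{(-1)^{k+1-m}P_k(m)}{(k+1-m)!\,(k+1+m)!}.
\]
The numbers $e_m$ are the coefficients in the partial fraction expansion
\[
\frac{P_k(x)}{\prod_{|j|\le k+1}(x-j)}=\sum_{m=1}^{k+1}\frac{2x\,e_m}{x^2-m^2}.
\]
The left-hand side is $O(x^{-3})$, so $\sum e_m=0$. Integrating along the positive imaginary axis, we obtain
\[
b_k=2\sum_me_m\log m=12\int_0^\infty r\,\bigl((12k+2)r^2-k(6k^2+k-3)\bigr)\,\Pi_k(r)\,dr,
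\]
where $\Pi_k(r)=\prod_{j=1}^{k-2}(4r^2+j^2)\big/\prod_{j=1}^{k+1}(r^2+j^2)$.

For $r\ge k$ put $\nu=k^3/(4r^2)$. Then $\Pi_k=4^{k-2}r^{-6}e^{-\Psi}$, with
\[
\Psi=\sum_{j=1}^{k+1}\log\Bigl(1+\frac{j^2}{r^2}\Bigr)-\sum_{j=1}^{k-2}\log\Bigl(1+\frac{j^2}{4r^2}\Bigr)
=\nu+O\Bigl(\frac{\nu(1+\nu)}k\Bigr),
\]
and $\Psi\ge c\nu$ for an absolute constant $c>0$. Hence
\[
\int_k^\infty r^3\Pi_k\,dr=\frac{2\cdot4^{k-2}}{k^3}\int_0^{k/4}e^{-\Psi}d\nu=\frac{2\cdot4^{k-2}}{k^3}\bigl(1+O(1/k)\bigr),
\qquad\int_k^\infty r\,\Pi_k\,dr=O(4^kk^{-6}).
\]
Each factor $(4r^2+j^2)/(r^2+j^2)$ increases with~$r$. So for $r\le k$ we have $\Pi_k=O(4^ke^{-c'k})$ with $c'>0$, and this range is negligible.
Since $12\cdot12\cdot2/16=18$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Lagrange inversion for $Q=s(1-2s)$ gives, for $0\le k<d$,
\[
[Q^d]\,\gamma^2s^{k+1}=2^{d-k-1}(k+3)\frac{(2d-k)!}{(d+2)!\,(d-k-1)!}.
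\]
In particular, the number of objects is $[Q^d]\gamma^2s\asymp8^dd^{-3/2}$, and
\[
4^k\,\frac{[Q^d]\gamma^2s^{k+1}}{[Q^d]\gamma^2s}=\frac{k+3}3\,a_{d,k},\qquad a_{d,k}:=\prod_{j=1}^k\frac{2d-2j}{2d-j+1}.
\]
We have $1-O(k^2/d)\le a_{d,k}\le e^{-k^2/(4d)}$. By Lemma~\ref{lem3}, the first term of~\eqref{exact} contributes to the expectation
\[
\sum_{1\le k<d}\Bigl(\frac6k+O(k^{-2})\Bigr)a_{d,k}=6\log\sqrt d+O(1)=3\log d+O(1).
\]

For the second term, use~\eqref{Nm} and $1-z_0=\bigl((1-2s)y-s^2\bigr)/\bigl(y(1+y)\bigr)$ to get
\[
M:=\sum_{m\ge1}m^2N_m=\gamma s\,[y]\frac{z_0}{(1-z_0)^2}=\gamma^3s\,(1+2s+2\gamma s^2).
\]
The $N_m$ and $\gamma$ have nonnegative coefficients. So the coefficients of the second term of~\eqref{exact} are bounded in absolute value by those of
$(2+3/Q+6\gamma)M$. This series has the form $a(Q)+b(Q)\sqrt{1-8Q}$ with Laurent polynomials $a$ and~$b$. Its coefficients are therefore $O(8^dd^{-3/2})$,
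and the contribution to the expectation is $O(1)$.
\end{proof}

\section{Concluding remarks}\label{sec6}

The commuting flows that constrain the count of dessins also constrain the norms of their coordinates.
In genus zero the resulting equations can be solved, and the solution is the three-term formula~\eqref{main}.
By Corollary~\ref{cor2}, this adds an arithmetic quantity to those computed by the LUE.

The formula has two limitations. It gives the product over a whole passport, and does not separate the Galois orbits in it.
Also, valuations of opposite signs can cancel in~\eqref{factor}, so a vanishing exponent does not imply good reduction.
In positive genus the prime form is a transcendental function, and our argument gives no prime factorization there.
In particular we do not treat the norms of $j$-invariants that Shabat mentions in~\cite{Shabat}.

Two questions seem natural. The first is to interpret the numbers $c_m$ as signed counts of dessins with some extra structure.
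The second concerns Kalvin's formula~\cite{Kalvin}, which expresses the determinant of the Laplacian on a Belyi sphere through the distances between its vertices.
An analysis like that of \S\,\ref{sec5} should give the mean logarithm of this determinant, which could then be compared with
the formula of~\cite{KPZ} for the string susceptibility, at first order in the central charge.

\end{document}
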